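\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kan}{\operatorname{Kan}}

\begin{document}

\begin{center}
{\bf PI-exponents of simple Lie and Jordan superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We compute the ordinary and graded PI-exponents of all finite-dimensional simple Lie and Jordan superalgebras. We then settle Amitsur's conjecture for Jordan identities of associative PI-algebras. The Jordan algebra of such an algebra always has an integer exponent. The Jordan algebra of symmetric elements under an involution always has an exponent, but it may be irrational.}

\vskip .2in
{\em Keywords}: identities, codimensions, simple superalgebras, fractional exponent.

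\section{Introduction}

This paper concerns the growth of the codimensions $c_n(A)$ of algebras over a field of characteristic zero. Background on identities and cocharacters can be found in \cite{book}.

Amitsur's conjecture says that the PI-exponent $\exp(A)=\lim\sqrt[n]{c_n(A)}$ exists and is an integer. It holds for associative PI-algebras \cite{gz99} and for finite-dimensional Lie, Jordan and alternative algebras \cite{z02}, \cite{gsz}. It fails for infinite-dimensional Lie algebras \cite{mz}, even for special ones \cite{gz13}, and for certain solvable Jordan algebras \cite{popov}. The Jordan codimensions of an associative algebra were studied in \cite{gz08} in the finite-dimensional case.

In the classical varieties, the exponent of a finite-dimensional simple algebra over an algebraically closed field equals its dimension. Superalgebras behave differently. Giambruno and Zaicev \cite{gz12} proved that every finite-dimensional simple algebra has an exponent, and that for the simple Lie superalgebras $b(n)$, $n\ge3$, it is less than the dimension. Whether these exponents are integers remained unknown. Repov\v s and Zaicev proved that simple Lie superalgebras have graded exponents \cite{rz16} and found an upper bound for $b(n)$ \cite{rz14}. They also computed the graded exponent of the non-simple superalgebra $b(2)$ \cite{rz15}. We know of no earlier exact value for $b(n)$ with $n\ge3$, or for the Cartan series.

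Here we find the exponents of all finite-dimensional simple Lie superalgebras (Theorem \ref{t1}) and Jordan superalgebras (Theorem \ref{t2}). We then treat the Jordan algebra of symmetric elements of an arbitrary associative PI-algebra with involution (Theorem \ref{t3}).

The method comes from the work of Zaicev and Repov\v s \cite{zr} on a four-dimensional simple algebra, and from its predecessor \cite{mz}. In those papers a $\mathbb Z$-grading imposes a linear inequality on the cocharacter. Products of blocks of weight zero then attain the maximum of the function $\Phi$ under this inequality. The blocks in \cite{zr} are computed by hand, whereas ours are traces, inserted by Razmyslov's device \cite{razm}. To locate their Young diagrams we adapt the norm minimization of Kempf and Ness \cite{kn} and the concentration principle of Keyl and Werner \cite{kw}.

\section{Basic notions and definitions}

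We work over $\C$. Codimensions are preserved by extension of scalars, and a finite-dimensional algebra is defined over a finitely generated field. So the results hold over every algebraically closed field of characteristic zero.

Let $P_n$ be the space of multilinear nonassociative polynomials in $x_1,\ldots,x_n$. Let $P_n(A)$ be its quotient by the identities of $A$, and put $c_n(A)=\dim P_n(A)$. We write $d_\lambda$ for the degree of the irreducible character $\chi_\lambda$ of $S_n$. For a probability vector $p=(p_1,\ldots,p_d)$ put $\Phi(p)=\prod p_i^{-p_i}$. If $\lambda\vdash n$ has at most $d$ parts, $n\to\infty$ and $\lambda/n\to p$, then
\begin{equation}\label{phi}
\sqrt[n]{d_\lambda}\to\Phi(p)
\end{equation}
by \cite[Lemma 1]{gz12}.

Let $A=A_{\bar0}\oplus A_{\bar1}$ be a superalgebra, with parity automorphism $\pi$. Let $P_{k,n-k}(A)$ be the quotient of $P_n$ by the polynomials that vanish whenever $x_1,\ldots,x_k$ are even and the other variables are odd. The graded codimension is
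$$
c_n^{gr}(A)=\sum_k\binom nk\dim P_{k,n-k}(A),
$$
and it defines the graded exponent $\exp^{gr}(A)$. Equivalently, $c_n^{gr}(A)$ is the dimension of the space of multilinear maps $A^n\to A$ that are polynomials in the even and odd components of the arguments. In particular, $c_n(A)\le c_n^{gr}(A)$.

Let $E$ be the infinite-dimensional Grassmann algebra. The Grassmann envelope of $A$ is $G(A)=A_{\bar0}\otimes E_{\bar0}+A_{\bar1}\otimes E_{\bar1}$. The $S_k\times S_{n-k}$-module $P_{k,n-k}(G(A))$ is $P_{k,n-k}(A)$ twisted by the sign of $S_{n-k}$.

\begin{lemma}\label{env}
If $\dim A=d<\infty$, then there is a constant $C$ such that
$$
c_n(G(A))\le c_n^{gr}(A)\le(n+1)^Cc_n(G(A)).
$$
\end{lemma}

{\em Proof.} The first inequality holds because $c_n^{gr}(G(A))=c_n^{gr}(A)$.

The module $P_{k,n-k}(A)$ embeds in ${\rm Hom}(A_{\bar0}^{\otimes k}\otimes A_{\bar1}^{\otimes(n-k)},A)$. By Schur--Weyl duality its length is polynomially bounded, and in its constituents $\chi_\alpha\otimes\chi_\beta$ both diagrams have at most $d$ rows. So for some $k$ and some constituent, $c_n^{gr}(A)$ is at most a polynomial in $n$ times $\binom nk d_\alpha d_\beta$. Since $P_{k,n-k}(G(A))$ is a quotient of $P_n(G(A))$, the latter contains some $\chi_\nu$ whose diagram contains both $\alpha$ and the conjugate $\beta'$.

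Delete the first $d$ columns of $\alpha$ and $\beta$, obtaining $\bar\alpha\vdash a$ and $\bar\beta\vdash b$. Outside the $d\times d$ corner, the diagram $\alpha\cup\beta'$ consists of copies of $\bar\alpha$ and $\bar\beta'$ with no common row or column. Counting standard tableaux gives
$$
d_\nu\ge\binom{a+b}{a}d_{\bar\alpha}d_{\bar\beta}\ge n^{-4d^2}\binom nk d_\alpha d_\beta .
$$
For the last step, note that at most $2d^2$ boxes were removed. Removing one box divides the binomial coefficient by at most $n$, and one of the degrees by at most $n$.
\hfill$\Box$

All our $\mathbb Z$-gradings $A=\bigoplus A_k$ have $\pi$-invariant components. Put
$$
h_A(t)=\sum_k t^k\dim A_k .
$$
The next lemma is the weight restriction of \cite[Lemma 3]{zr}, stated as a count of substitutions.

\begin{lemma}\label{upper}
If $A$ is finite-dimensional and $\mathbb Z$-graded, then $c_n^{gr}(A)\le C(t)h_A(t)^n$ for all $t>0$. If $A$ is the associated graded algebra of a superalgebra $\widetilde A$ with a finite decreasing filtration, then the same bound holds for $c_n^{gr}(\widetilde A)$ when $0<t\le1$.
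\end{lemma}

{\em Proof.} Choose a basis homogeneous for both degree and parity. Then $c_n^{gr}(A)$ is at most $\dim A$ times the number of $n$-tuples of basis elements on which some monomial is nonzero. The total degree $w$ of such a tuple is bounded above and below independently of $n$, so $t^w$ is bounded away from zero. The sum of $t^w$ over all $n$-tuples is $h_A(t)^n$. This proves the first claim. In the filtered case $w$ is still bounded above, which suffices when $t\le1$.
\hfill$\Box$

\section{Trace forms and the cocharacter}

Let a compact group $K$ act on a finite-dimensional space $U=U_1\oplus\cdots\oplus U_s$, where the $U_j$ are irreducible and pairwise non-isomorphic. Let $\mathcal T$ be a set of $K$-invariant multilinear forms on $U$, closed under tensor products.

We call $\kappa\in\mathbb Z_{\ge0}^s$ a {\em content} if some form in $\mathcal T$ is nonzero on a tuple consisting of $\kappa_j$ elements of $U_j$ for each $j$. A sum of contents is a content. Let $\Gamma$ be the convex cone generated by the contents. We write $[U_j]$ for the $j$-th unit vector of $\mathbb R^s$.

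\begin{lemma}\label{lower}
Suppose that a sequence $c_n$ and a constant $r$ satisfy $c_{n'}\ge\dim\C S_n\tau$ for all $\tau\in\mathcal T$ of degree $n$ and all $n'\ge n+r$. If $q\in\Gamma$ and $\sum q_j=1$, then
$$
\liminf\sqrt[n]{c_n}\ \ge\ \prod_j\left(\frac{\dim U_j}{q_j}\right)^{q_j}.
$$
\end{lemma}

{\em Proof.} By continuity we may assume that $q=\kappa^0/m$, where $\kappa^0$ is a content of a form $\tau\in\mathcal T$ of degree $m$. Put $V=U^*=\bigoplus V_j$ with $V_j=U_j^*$, and let $d=\dim V$. Fix a $K$-invariant Hermitian product on $V$. The decomposition $\tau=\sum\tau_\kappa\in V^{\otimes m}$ by contents is orthogonal.

For $u\in\mathbb R^s$ let $g_u$ act on $V_j$ as the scalar $e^{u_j/2}$. The smooth function
$$
F(u)=\log\|g_u\tau\|^2-(\kappa^0,u)=\log\sum_\kappa\|\tau_\kappa\|^2e^{(\kappa-\kappa^0,u)}
$$
is bounded below, because $\tau_{\kappa^0}\ne0$. So for any $\varepsilon>0$ we can choose $u$ with $|\nabla F(u)|<\varepsilon$. The unit tensor $\sigma=g_u\tau/\|g_u\tau\|$ is $K$-invariant.

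Let $\End V$ act on tensors by derivations, and define $\rho\in\End V$ by $m\tr(\rho Z)=\langle Z\sigma,\sigma\rangle$. This operator is positive semidefinite, has trace one and commutes with $K$. By Schur's lemma it is scalar on each $V_j$. Taking $Z$ to be the projection onto $V_j$, we see that this scalar is
\begin{equation}\label{eig}
\frac{\kappa_j^0+\partial_jF(u)}{m\dim U_j}.
\end{equation}
Choose an orthonormal eigenbasis of $\rho$, with eigenvalues $p_1\ge\cdots\ge p_d$, and let $E_{ab}$ be the matrix units. Then
$$
E_{ab}\sigma=mp_a\delta_{ab}\sigma+\sigma_{ab},\qquad \sigma_{ab}\perp\sigma,\qquad\|\sigma_{ab}\|\le m .
$$

Put $v=\sigma^{\otimes N}$ and $n=mN$. The vector $E_{ab}v$ is the orthogonal sum of $np_a\delta_{ab}v$ and $N$ tensors of norm at most $m$. So the operators $\Omega=\sum E_{ba}E_{ab}$ and $Z=\sum p_aE_{aa}$ satisfy
$$
\langle\Omega v,v\rangle=\sum_{a,b}\|E_{ab}v\|^2\le n^2|p|^2+d^2mn,\qquad\langle Zv,v\rangle=n|p|^2 .
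$$

Write $v=\sum v_\lambda$ according to the orthogonal Schur--Weyl decomposition of $V^{\otimes n}$. On the $\lambda$-component, the Casimir operator $\Omega$ is the scalar
$$
|\lambda|^2+\sum_{a<b}(\lambda_a-\lambda_b)\ge|\lambda|^2,
$$
where $|\lambda|$ is the Euclidean norm. The eigenvalues of $Z$ on this component are at most $(\lambda,p)$. Hence
$$
\sum_\lambda\|v_\lambda\|^2\,|\lambda-np|^2\le\langle\Omega v,v\rangle-2n\langle Zv,v\rangle+n^2|p|^2\le d^2mn .
$$
Thus $v_\lambda\ne0$ for some $\lambda$ with $|\lambda/n-p|^2\le d^2m/n$.

Since $g_u$ commutes with $S_n$, the character $\chi_\lambda$ occurs in $\C S_n\tau^{\otimes N}$. So $c_{n'}\ge d_\lambda$ for all $n'\ge n+r$, and (\ref{phi}) gives $\liminf\sqrt[n]{c_n}\ge\Phi(p)$. It remains to let $\varepsilon\to0$ in (\ref{eig}).
\hfill$\Box$

Let $L_a$ and $R_a$ be the left and right multiplications in $A$. Consider expressions $\tr T_1\cdots\tr T_k$, where each $T_i$ is a product of operators $L_f$, $R_f$ with $f$ a monomial, and each of $x_1,\ldots,x_n$ occurs exactly once in total. A {\em trace form} of degree $n$ is a linear combination of such expressions. The traces here are ordinary traces, not supertraces. Trace forms are invariant under automorphisms.

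\begin{lemma}\label{trace}
Let $A$ be a simple Lie or Jordan superalgebra of dimension $d$. Every element of $A$ is a sum of values of multilinear polynomials alternating in $d$ variables. Moreover, there is $r$ such that $c_{n'}(A)\ge\dim\C S_n\tau$ for every trace form $\tau$ of degree $n$ and all $n'\ge n+r$.
\end{lemma}

{\em Proof.} The set $\{a:aA=0\}$ is a graded ideal, so it is zero. Therefore $f\mapsto fx_{n+1}$ embeds $P_n(A)$ in $P_{n+1}(A)$, and $c_n(A)$ is nondecreasing.

Let $M$ be the unital algebra generated by all $L_a$ and $R_a$. We claim that $M=\End A$. By Burnside's theorem $M+M\pi=\End A$, which proves the claim if $A_{\bar1}=0$. Otherwise take an odd $a\ne0$. Then $L_a=\pm R_a\pi\ne0$, and $\pi$ anticommutes with $R_a$. So the ideal of $\End A$ generated by $R_a$ is nonzero and lies in $M$. This proves the claim.

The forms $x\mapsto\ell(xb)$, with $\ell\in A^*$ and $b\in A$, span $A^*$. Choose a basis $\varphi_i(x)=\ell_i(xb_i)$, $1\le i\le d$, among them, and let $b_{d+1}\in A$ be arbitrary. The operators $D_i:v\mapsto\ell_i(v)b_{i+1}$ lie in $M$, and
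$$
D_dL_{z_d}\cdots D_1L_{z_1}b_1=\varphi_1(z_1)\cdots\varphi_d(z_d)\,b_{d+1}.
$$
Alternate in $z_1,\ldots,z_d$, substitute the basis dual to $(\varphi_i)$, and expand the $D_i$ as sums of products of multiplications. This proves the first assertion.

Fix such a polynomial $g(z_1,\ldots,z_d,y_1,\ldots,y_{r-d})$, a nonzero value of it, and $\ell\in A^*$ equal to $1$ on this value. For every $T\in\End A$,
\begin{equation}\label{raz}
\sum_i g(z_1,\ldots,Tz_i,\ldots,z_d,y)=(\tr T)\,g(z_1,\ldots,z_d,y)
\end{equation}
on $A$, and the left side is again alternating in the $z_i$. Applying (\ref{raz}) repeatedly, we see that $\tau(x)g(z,y)$ is given on $A$ by a polynomial in $P_{n+r}$. Now substitute the fixed values for $z,y$ and apply $\ell$. This defines an $S_n$-homomorphism on $P_{n+r}(A)$ whose image contains $\tau$.
\hfill$\Box$

Call a $\mathbb Z$-grading of $A$ {\em sharp} if there are a compact group $K\subset GL(A)$ and a number $t>0$ with $h_A'(t)=0$ such that:
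\begin{itemize}
\item $A$ is a sum of pairwise non-isomorphic irreducible $K$-modules $U_j\subset A_{w_j}$;
\item the vector
\begin{equation}\label{vec}
\sum_j t^{w_j}(\dim U_j)\,[U_j]
\end{equation}
lies in the cone $\Gamma$ defined by the $K$-invariant trace forms.
\end{itemize}
The trivial grading is allowed, with $t=1$. Since $h_A$ is convex, $t$ is a point of its minimum.

\begin{lemma}\label{sharp}
If a finite-dimensional simple Lie or Jordan superalgebra $A$ has a sharp grading, then
$$
\exp(A)=\exp^{gr}(A)=\exp(G(A))=\min_{t>0}h_A(t).
$$
\end{lemma}

{\em Proof.} Put $q_j=t^{w_j}\dim U_j/h_A(t)$. Then $\sum w_jq_j=0$, because $h_A'(t)=0$. By Lemmas \ref{lower} and \ref{trace},
$$
\liminf\sqrt[n]{c_n(A)}\ge\prod_j\bigl(h_A(t)\,t^{-w_j}\bigr)^{q_j}=h_A(t).
$$
Lemmas \ref{env} and \ref{upper} give the rest.
\hfill$\Box$

We shall find vectors in $\Gamma$ by the following test.

\begin{lemma}\label{test}
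Let $g$ be a multilinear polynomial, and let $\kappa_j$ of its variables range over $U_j$ for each $j$. Suppose that the span of the resulting values contains an element $z$ with $L_z$ not nilpotent. Suppose also that the forms $\tr(L_g\cdots L_g)$, with disjoint variables in the factors, are $K$-invariant. Then $\kappa\in\Gamma$.
\end{lemma}

{\em Proof.} We have $\tr L_z^k\ne0$ for some $k\ge1$. By multilinearity, $k\kappa$ is a content.
\hfill$\Box$

\section{Values of the PI-exponent}

We use Kac's classification of simple Lie superalgebras and his notation \cite{kac}. The one exception is that $b(n)$ denotes his $P(n-1)$, of dimension $2n^2-1$.

\begin{theorem}\label{t1}
Let $A$ be a finite-dimensional simple Lie superalgebra. Then $\exp(A)=\exp^{gr}(A)=\exp(G(A))$. This number equals $\dim A$, except in the following cases, where it is smaller:
$$
\begin{array}{ll}
b(n),\ n\ge3: & n^2-1+n\sqrt{n^2-1};\\[4pt]
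W(n),\ n\ge3: & n^{n+1}/(n-1)^{n-1};\\[4pt]
S(n),\ \widetilde S(n),\ n\ge4: & \min\limits_{t>0}\bigl((n/t-1)(1+t)^n+t^n\bigr);\\[8pt]
H(n),\ n\ge5: & \min\limits_{t>0}\ t^{-2}\bigl((1+t)^n-1-t^n\bigr).
\end{array}
$$
Here $n$ is even in the case of $\widetilde S(n)$.
\end{theorem}

{\em Proof.} Throughout this proof $K$ consists of automorphisms, so all trace forms are $K$-invariant.

First let $A$ be a simple Lie algebra or one of $B(m,n)$, $D(m,n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$, $Q(n)$. Then $A_{\bar0}$ is semisimple, and $A_{\bar1}$ is zero or an irreducible $A_{\bar0}$-module. Let $K$ be generated by $\pi$ and a compact form of the connected group with Lie algebra $\ad A_{\bar0}$. The $U_j$ are the simple ideals of $A_{\bar0}$ and the space $A_{\bar1}$.

Every nonzero ideal of $A_{\bar0}$ contains an element that is not ad-nilpotent. If $A_{\bar1}\ne0$, then $[A_{\bar1},A_{\bar1}]$ is such an ideal. Lemma \ref{test}, with $g=x_1$ or $g=[x_1,x_2]$, gives $[U_j]\in\Gamma$ for all $j$. So the trivial grading is sharp.

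Next let $A$ be one of $A(m,n)$, $C(n)$, $b(n)$, $W(n)$, $S(n)$, $H(n)$, with its standard grading $A=\bigoplus_{k\ge-1}A_k$. We use the following properties \cite[\S\S2.1, 3.1, 3.3]{kac}.
\begin{itemize}
\item $A_0$ is reductive. Its center has dimension at most one and acts on each $A_k$ by scalars.
\item $A_{-1}$ is an irreducible $A_0$-module, and every $A_k$ is a sum of pairwise non-isomorphic irreducible ones.
\item If $0\ne a\in A_k$ and $k\ge0$, then $[A_{-1},a]\ne0$.
\end{itemize}
Let $K$ be generated by a compact form of the connected group with Lie algebra $\ad[A_0,A_0]$ and by the circle acting on $A_k$ as $z^k$. The components $U_j$ are then pairwise non-isomorphic.

Take a component $U_j\subset A_k$ with $k\ge0$. Then $(\ad A_{-1})^kU_j$ is a nonzero ideal of $A_0$. It contains a simple ideal or a nonzero central element of $A_0$, and so it contains an element that is not ad-nilpotent on $A$. By Lemma \ref{test},
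$$
[U_j]+k[A_{-1}]\in\Gamma .
$$
Add these vectors with coefficients $t^k\dim U_j$, where $h_A'(t)=0$. The coefficient of $[A_{-1}]$ in the sum is
$$
\sum_{k\ge0}kt^k\dim A_k=t^{-1}\dim A_{-1}.
$$
So the sum is the vector (\ref{vec}), and the grading is sharp.

It remains to minimize $h_A$. For $A(m,n)$ and $C(n)$ we have $h_A'(1)=0$, so the minimum is $\dim A$. In the other cases
$$
h_{b(n)}=\binom n2t^{-1}+n^2-1+\binom{n+1}2t,\qquad h_{W(n)}=\frac nt(1+t)^n,
$$
and $h_{S(n)}$, $h_{H(n)}$ are the functions in the statement. In the stated ranges $\dim A_1>\dim A_{-1}$, so $h_A'(1)>0$. Hence the minimum is attained at some $t<1$ and is less than $\dim A$.

Finally, $\widetilde S(n)$ has a decreasing filtration whose associated graded algebra is $S(n)$. Multilinear identities pass to the associated graded algebra, so $c_m(\widetilde S(n))\ge c_m(S(n))$ for all $m$. Since the minimum point satisfies $t<1$, Lemma \ref{upper} gives the matching upper bound. Lemma \ref{env} handles the envelope.
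\hfill$\Box$

By the classification of Kac and Kantor \cite{kacJ}, \cite{kantor}, a finite-dimensional simple Jordan superalgebra with nonzero odd part is one of the following:
$$
M_{m,n}^{+},\quad Q_n^{+},\quad {\rm osp}(m,2n),\quad JP_n,\quad J(V,f),\quad D_\alpha,\quad K_3,\quad K_{10},\quad \Kan(n).
$$
Here $J(V,f)$ is the superalgebra of a nondegenerate superform, $\alpha\ne0$, and $n\ge2$ for $Q_n^+$, $JP_n$ and $\Kan(n)$. The even part is semisimple in every case except $\Kan(n)$. The superalgebra $JP_n$ consists of the fixed points in $M_{n,n}$ of the transpose superinvolution
\begin{equation}\label{trp}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\mapsto\begin{pmatrix}d^T&-b^T\\c^T&a^T\end{pmatrix}.
\end{equation}

\begin{theorem}\label{t2}
Every finite-dimensional simple Jordan superalgebra $A$ has a sharp grading. The number $\exp(A)=\exp^{gr}(A)=\exp(G(A))$ equals $\dim A$, except that
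$$
\exp(JP_n)=n^2+n\sqrt{n^2-1},\qquad\exp(\Kan(n))=\frac{(n+1)^{n+1}}{n^n}.
$$
\end{theorem}

{\em Proof.} Suppose first that $A_{\bar0}$ is semisimple. The operator $\frac12(L_x+R_x)$ preserves $A_{\bar1}$. It agrees with $L_{x_{\bar0}}$ both on $A_{\bar1}$ and on $A/A_{\bar1}$. Hence
$$
\beta(x,y)=\tr(L_{x_{\bar0}}L_{y_{\bar0}})=\tfrac14\tr\bigl((L_x+R_x)(L_y+R_y)\bigr)
$$
is a trace form.

The algebra $A_{\bar0}$ has a Euclidean real form, in which every element is a real combination of orthogonal idempotents \cite[Chapters III, VIII]{fk}. By the Peirce decomposition, such an element acts on $A$ diagonalizably with real eigenvalues. So $\beta$ is positive definite on this real form. Let $O$ be the corresponding compact orthogonal group, acting trivially on $A_{\bar1}$.

Let $K_1$ be a compact group of automorphisms containing $\pi$, to be chosen below. Keep its action on $A_{\bar1}$, but let it act trivially on $A_{\bar0}$. Put $K=O\times K_1$. Then $A_{\bar0}$ is an irreducible $K$-module and $\beta$ is $K$-invariant, so $[A_{\bar0}]\in\Gamma$.

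The ungraded commutator $[x,y]=xy-yx$ equals $2x_{\bar1}y_{\bar1}$. Thus the polynomials
$$
g_1=[x,y],\qquad g_2=[[x,y]z,w]
$$
depend only on the odd components of their arguments. They therefore satisfy the invariance condition of Lemma \ref{test}. There are three cases.

(a) Let $A$ be one of ${\rm osp}(m,2n)$, $J(V,f)$, $D_\alpha$, $K_3$, $K_{10}$. We can choose $K_1$ to act irreducibly on $A_{\bar1}$. For ${\rm osp}(m,2n)$ take the compact form of $O_m\times Sp_{2n}$. For $J(V,f)$, $D_\alpha$ and $K_3$ take the compact symplectic group of the odd part. For $K_{10}=\C1\oplus(K_3\otimes K_3)$, in the model of \cite{be}, take the groups $SU(2)$ of the two factors together with the flip.

In each case some product $z$ of two odd elements has $L_z$ not nilpotent. In $J(V,f)$, $D_\alpha$ and $K_3$, such products are $1$, $e_1+\alpha e_2$ and the idempotent $e$. In $K_{10}$ take $e\otimes e-\frac38$, which acts with an eigenvalue $-\frac18$. In ${\rm osp}(m,2n)$ take the product of $u\otimes v$ and $u\otimes v'$, where $(u,u)\ne0$ and $\langle v,v'\rangle\ne0$. This matrix has a nonzero eigenvalue on $u$. So $[A_{\bar1}]\in\Gamma$, and the trivial grading is sharp.

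(b) Let $A$ be $M_{m,n}^+$ or $JP_n$. Grade it so that the two off-diagonal blocks are $A_{-1}$ and $A_1$. These are irreducible and non-isomorphic under $K_1=U(m)\times U(n)$ or $K_1=U(n)$, respectively. The space $A_{-1}A_1$ contains a nonzero diagonal matrix. For $JP_n$, one gets such a matrix from $b=E_{12}-E_{21}$ and $c=E_{12}+E_{21}$. Hence $[A_{-1}]+[A_1]\in\Gamma$.

The equation $h_A'(t)=0$ says that $t^{-1}\dim A_{-1}=t\dim A_1$, so the grading is sharp. The minimum of $h_A$ is $\dim A_0+2\sqrt{\dim A_{-1}\dim A_1}$, which gives the stated values.

(c) Let $A=Q_n^+=M_n+M_n\Pi$, where $\Pi$ is odd and $\Pi^2=1$. Under unitary conjugation, $A_{\bar1}$ is the sum of $U_1=sl_n\Pi$ and $U_2=\C\Pi$. The values of $g_1$ on $U_1$ span $sl_n$. So do the values of $g_2$ with $x,y,w\in U_1$ and $z=\Pi$. Thus $\Gamma$ contains $[U_1]$ and $3[U_1]+[U_2]$. As $n\ge2$, it contains $(n^2-1)[U_1]+[U_2]$, and the trivial grading is sharp.

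Now let $A=\Kan(n)=\Lambda\oplus\bar\Lambda$, where $\Lambda$ is the Grassmann algebra on $\xi_1,\ldots,\xi_n$ and $\bar\Lambda$ is a copy of it with opposite parity. Up to signs, the products are
$$
f\cdot g=fg,\qquad f\cdot\bar g=\overline{fg},\qquad\bar f\cdot\bar g=\sum_i\partial_if\,\partial_ig .
$$
Give $\Lambda^k$ degree $k$ and $\bar\Lambda^k$ degree $k-1$. Then $h_A(t)=(1+t)^{n+1}/t$, and its minimum is at $t=1/n$. Let $K$ be generated by $O(n)$ and the grading circle. Its components are the spaces $\Lambda^k$ and $\bar\Lambda^k$, and they are pairwise non-isomorphic.

Since $\bar\xi_1^{\,2}=\pm1$, both $[\Lambda^0]$ and $[\bar\Lambda^1]$ lie in $\Gamma$. We also have $\Lambda^k\bar\Lambda^0=\bar\Lambda^k$ and $\bar\Lambda^k\bar\Lambda^1=\Lambda^{k-1}$. Using these products we can pass from any component $U_j$ of degree $w\ge1$ to $\bar\Lambda^1$. By Lemma \ref{test},
$$
[U_j]+w[\bar\Lambda^0]+w'[\bar\Lambda^1]\in\Gamma\quad\text{for some }w'\le w .
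$$
Add these vectors with coefficients $t^w\dim U_j$. The coefficient of $[\bar\Lambda^0]$ is $t^{-1}=n$, because $h_A'(t)=0$. The coefficient of $[\bar\Lambda^1]$ is therefore at most $n=\dim\bar\Lambda^1$. Adding suitable nonnegative multiples of $[\Lambda^0]$ and $[\bar\Lambda^1]$ gives (\ref{vec}).
\hfill$\Box$

For an associative algebra $R$ with a linear involution $*$, let $H(R,*)$ be the Jordan algebra of its symmetric elements.

\begin{theorem}\label{t3}
Let $R$ be an associative PI-algebra with involution. Then $\exp(H(R,*))$ exists and has the form
$$
m+\sum_{i=1}^l n_i\sqrt{n_i^2-1},
$$
where $m,l\ge0$ and $n_i\ge2$ are integers.
\end{theorem}

{\em Proof.} By \cite{agk}, $R$ has the same $*$-identities as the Grassmann envelope of a finite-dimensional superalgebra $B$ with superinvolution. Composing the superinvolution with $\pi$ if necessary, we find that $H(R,*)$ has the same identities as $G(J)$, where $J=H(B,*)$. By Lemma \ref{env}, it suffices to compute $\exp^{gr}(J)$.

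The superalgebra $B$ is the direct sum of its radical and a $*$-invariant semisimple graded subalgebra $B_1\oplus\cdots\oplus B_k$ \cite{gil}. Each $*$-simple component $B_i$ is of one of three kinds:
\begin{itemize}
\item a matrix superalgebra with the orthosymplectic superinvolution;
\item $M_{n,n}$ with the superinvolution (\ref{trp});
\item the sum of $M_{m,n}$ or $Q_n$ with its superopposite algebra, with the exchange superinvolution.
\end{itemize}
Thus $J=A^1\oplus\cdots\oplus A^k\oplus N$, where $A^i=H(B_i,*)$ has a unit $1_i$. There is a number $\nu$ such that every product with $\nu$ factors from $N$ is zero. Each $A^i$ is simple, with two exceptions: $JP_1$ and $Q_1^+=\C1_i+\C\Pi_i$.

If $A^i=JP_n$, put $\delta_i=\frac12{\rm diag}(-I,I)\in B_i$. If $A^i=Q_1^+$, let $\delta_i=(1,-1)\in B_i$ be the associative square of $\Pi_i$. These elements are skew, so the $\ad\delta_i$ are derivations of $J$. The operators $\pi$, $L_{1_i}$ and $\ad\delta_i$ commute and are diagonalizable. Choose bases of the $A^i$ and of $N$ consisting of common eigenvectors.

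For odd $x$, the Jordan multiplication satisfies $4L_x^2v=x^2v-vx^2$, with associative products on the right. In particular,
\begin{equation}\label{sq}
4L_{\Pi_i}^2=\ad\delta_i .
\end{equation}
Call a component $A^i=Q_1^+$ {\em inert} if this operator vanishes on $J$. Put
$$
a_i=\begin{cases}\exp(A^i)&\text{if $A^i$ is simple},\\ 1&\text{if $A^i=JP_1$ or $A^i$ is inert},\\ 2&\text{if $A^i=Q_1^+$ is not inert}.\end{cases}
$$
Call a set $I$ of indices {\em admissible} if some nonzero Jordan product has every $1_i$, $i\in I$, among its factors. We shall prove that
\begin{equation}\label{formula}
\exp^{gr}(J)=\max_{I\ \rm admissible}\ \sum_{i\in I}a_i .
\end{equation}
By Theorem \ref{t2}, this implies the assertion. If $k=0$, then $J$ is nilpotent and the exponent is zero, so assume $k\ge1$.

We need one observation on a component $A^i=Q_1^+$. The operator $\ad\delta_i$ is invertible on the Peirce $\frac12$-space of $1_i$ and zero on its $0$-space. The $0$-space and the $1$-space are subalgebras that annihilate each other. So a nonzero product of basis elements containing $1_i$ and some other $1_j$ has a factor $u_i$ with $(\ad\delta_i)u_i\ne0$. In particular, an inert index lies only in the admissible set $\{i\}$.

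{\em The upper bound.} As in Lemma \ref{upper}, we count the $n$-tuples of basis elements on which some monomial is nonzero. Such a tuple has fewer than $\nu$ entries in $N$. The set $I$ of components that it meets is admissible, since $x=1_ix$ for $x\in A^i$.

Suppose that $I$ contains no inert index. For each component $A^i=JP_m$, the total $\ad\delta_i$-weight of the tuple is bounded independently of $n$. Give these components their gradings by $\ad\delta_i$, and give the others the trivial grading. For any $t_i>0$, the number of tuples is then at most
$$
Cn^\nu\Bigl(\sum_{i\in I}h_{A^i}(t_i)\Bigr)^n,
$$
and $\inf h_{A^i}=a_i$.

Suppose that $I=\{i\}$ is inert. Then all entries lie in the $1$-space of $1_i$, so factors $1_i$ can be dropped from the product. The Jordan square of $\Pi_i$ is zero, and $L_{\Pi_i}^2=0$. Consider the tree formed by the radical factors, which has fewer than $2\nu$ edges. Each edge carries at most one multiplication by $\Pi_i$. Hence the number of entries $\Pi_i$ is bounded, and there are only polynomially many tuples.

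{\em The lower bound.} Fix an admissible set $I$. If $I=\{i\}$ is inert, the bound $c_n^{gr}(J)\ge1$ suffices. Otherwise let $I'\subset I$ consist of the indices of type $Q_1^+$. There is a nonzero product $w$ of basis elements containing every $1_i$, $i\in I$, and containing, for each $i\in I'$, a factor $u_i$ with $(\ad\delta_i)u_i\ne0$. For $|I|\ge2$ this follows from the observation above. For $I=I'=\{i\}$, take $w=1_iu_i$.

Put $Q=\bigoplus_{i\in I'}A^i$ and $S=\bigoplus_{i\in I\setminus I'}A^i$, replacing each $JP_1$ by its subalgebra $\C1_i$. All summands of $S$ are now simple. We construct forms on $U=Q\oplus S$ by modifying $w$ in two ways.

First, for $i\in I\setminus I'$, replace a factor $1_i$ by a value on $A^i$ of a polynomial alternating in $\dim A^i$ variables. By Lemma \ref{trace}, this can be done so that $w$ remains nonzero. Formula (\ref{raz}) now lets us multiply $w$ by any trace form of $A^i$, evaluated on the $A^i$-components of new variables from $U$.

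Second, we may apply to the factor $u_i$, any number of times, the operator
$$
T(x,y)v=(x_{\bar0}y_{\bar0})v+x_{\bar1}(y_{\bar1}v)+y_{\bar1}(x_{\bar1}v).
$$
For $x,y\in Q$ it multiplies $u_i$ by a scalar $\gamma_i(x,y)$. Indeed, the even part acts through the $L_{1_j}$, and the odd part acts through the operators (\ref{sq}). The form $\gamma_i$ is diagonal in the basis $\{1_j,\Pi_j\}$ of $Q$, and it is nonzero at $(1_i,1_i)$ and $(\Pi_i,\Pi_i)$. So some linear combination $\gamma$ of the $\gamma_i$ is nondegenerate on $Q$. Extend $\gamma$ by zero to $U$.

Let $K$ be the product of a compact orthogonal group of $\gamma$ and the groups used in Theorem \ref{t2} for the summands of $S$. None of these groups has a trivial component, so the components of $U$ are pairwise non-isomorphic. Let $\mathcal T$ consist of the tensor products of copies of $\gamma$ and of invariant trace forms of the summands of $S$.

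Let $\tau\in\mathcal T$ have degree $n$. Carry out the corresponding modifications of $w$, and apply a linear functional equal to $1$ on $w$. The resulting form on $U$ is $\tau$ plus terms with strictly more arguments in $S$. The projection onto a fixed number of arguments in $S$ commutes with $S_n$. Therefore
$$
c^{gr}_{n+r}(J)\ge\dim\C S_n\tau,
$$
where $r$ is the number of factors of $w$. The same holds for every larger $r$, since extra factors $1_i$ can be inserted in $w$.

So Lemma \ref{lower} applies. Take for $q$ the normalized sum of $(\dim Q)[Q]$ and the vectors (\ref{vec}) of the summands of $S$. The computation in Lemma \ref{sharp} gives $\liminf\sqrt[n]{c_n^{gr}(J)}\ge\sum_{i\in I}a_i$. This proves (\ref{formula}).
\hfill$\Box$

\begin{cor}
For every associative PI-algebra $R$, the PI-exponent of the Jordan algebra $R^{+}$ exists and is an integer.
\end{cor}

{\em Proof.} By Kemer's theorem \cite[Chapter 4]{book}, $R$ has the same identities as $G(D)$ for some finite-dimensional superalgebra $D$. We have $D^+=H(B,*)$, where $B$ is the sum of $D$ and its superopposite algebra with the exchange superinvolution. No component is of type $JP_n$, so all the $a_i$ in (\ref{formula}) are integers.
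\hfill$\Box$

\begin{cor}
Let $n\ge2$, and let the associative PI-algebra $G(M_{n,n})$ carry the involution (\ref{trp}). Its Jordan algebra of symmetric elements has the irrational PI-exponent $n^2+n\sqrt{n^2-1}$.
\end{cor}

{\em Proof.} This Jordan algebra is $G(JP_n)$, so Theorem \ref{t2} applies.
\hfill$\Box$

\end{document}
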